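\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\begin{document}
\title[Rational curves on del Pezzo manifolds via quasimaps]{A short proof of the irreducibility of the spaces of rational curves on del Pezzo manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Okamura's theorem that the Kontsevich spaces of rational curves on a del Pezzo manifold of Picard rank $1$ and dimension $n\ge 4$ are irreducible of the expected dimension.
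The proof works with quasimaps through a fixed point, and needs neither an analysis of lines nor bend and break.
\end{abstract}
\maketitle

\section{Introduction}
The ground field $k$ is algebraically closed of characteristic $0$.
A Fano manifold is a smooth projective variety $X$ with $-K_X$ ample.
It is covered by rational curves \cite{Mori}, and one asks how many families these curves form in each degree, and how large the families are.

The first invariant to consider is the index, the largest integer dividing $-K_X$ in $\mathrm{Pic}(X)$.
In dimension $n$, the indices $n+1$ and $n$ occur only for projective spaces and quadrics, which are homogeneous.
Next come the del Pezzo manifolds, for which $-K_X=(n-1)H$ with $H$ ample.
If $n\ge 3$ and the Picard rank is $1$, Fujita's classification (\cite{Fujita90}, \cite[Theorem 3.3.1]{IP}) says that $\mathrm{Pic}(X)=\mathbb{Z}H$ and that $X$ is a smooth variety from the following list, with $\OO_X(H)=\OO_X(1)$:
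\begin{enumerate}[(1)]
\item $H^n=1$: a sextic $z^2=y^3+F_4(x)y+F_6(x)$ in $\PP(1^n,2,3)$, and $x_1,\dots,x_n$ is a basis of $H^0(X,H)$;
\item $H^n=2$: a quartic $y^2=F_4(x)$ in $\PP(1^{n+1},2)$;
\item $H^n=3$: a cubic in $\PP^{n+1}$;
\item $H^n=4$: an intersection of two quadrics in $\PP^{n+2}$;
\item $H^n=5$: a section of $\Gr(2,5)\subset\PP^9$ by $6-n$ hyperplanes.
\end{enumerate}
We give a new proof of the following theorem.

\begin{thm}[Okamura \cite{Okamura}]\label{main}
Suppose that $X$ is a del Pezzo manifold of dimension $n\ge4$ and Picard rank $1$, and let $d\ge 1$.
Then the Kontsevich space $\Mbar_{0,0}(X,d)$ of genus $0$ stable maps of $H$-degree $d$ is irreducible, and its dimension is $(n-1)d+n-3$.
\end{thm}

We refer to \cite{FP} for stable maps.
The case of cubics is due to Coskun and Starr \cite{CS}, and the proof in \cite{Okamura} follows their strategy.
Most of that proof is a case-by-case study, hardest when $H^n\le 2$, showing that the lines through a point have the expected dimension for all but finitely many points.
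Bend and break extends this to all degrees, and movable bend and break then reduces irreducibility to chains of free lines.

We use none of these steps.
Instead we write the maps $\PP^1\to X$ through a point $p$ as tuples of polynomials, and we allow common zeros.
The resulting quasimaps form an affine cone, and the proof rests on two observations about it.
If $p$ is general, the cone is cut out by the expected number of equations and is smooth outside codimension $n-2\ge2$, so it is irreducible by Grothendieck's connectedness theorem.
If $p$ is arbitrary, the cone degenerates into the space of quasimaps of degree $d-1$, which shows that its dimension exceeds the expected one by at most $1$.
This weak bound suffices for the dimension count on $\Mbar_{0,0}(X,d)$, however large the set of special points may be.
Accordingly, we do not reprove the finiteness of that set.

Theorem \ref{main} is motivated by Geometric Manin's Conjecture \cite{LT}.
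Results of the same kind are known for homogeneous spaces \cite{KP}, \cite{Thomsen}, for hypersurfaces \cite{BK}, \cite{BV}, \cite{HRS}, \cite{RY}, for Fano threefolds \cite{BLRT}, \cite{LT}, and in coindex $3$ \cite{JO}.
Krishna \cite{Krishna} deduces from Okamura's results that the curves of degree $d$ through a general point form an irreducible family; we argue in the opposite direction.

Several of our ingredients have earlier sources.
For homogeneous targets, the spaces of based quasimaps are the zastava spaces of Drinfeld and Finkelberg--Mirkovi\'c \cite{FM}.
Quasimaps are applied to irreducibility questions for complete intersections in projective space in Chowdhury's thesis \cite{Chowdhury}.
To our recollection, the idea of combining them with a connectedness theorem in index at least $3$ goes back to unpublished work of Starr and Tian, and we claim no novelty for it.
The Hilbert polynomial argument in Lemma \ref{adjoint} is Fujita's \cite{Fujita89}, and Corollary \ref{subvar} is the argument of \cite[Proposition 4.2]{LT}.
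The count in Section 4 is of the type used in \cite{HRS} and \cite{CS}.

Section 2 bounds the families of curves lying in a proper subvariety of $X$.
Section 3 treats curves through a fixed point, and Section 4 passes to stable maps and proves Theorem \ref{main}.

\section{$a$-invariants of subvarieties}
From now on $X$ is as in Theorem \ref{main}.
For a closed subset $Y\subset X$, we write $\Hom_d(Y)$ for the space of morphisms $\PP^1\to Y$ of $H$-degree $d\ge0$.
We put $\infty=(0:1)$ and write $\Hom_d(Y,p)$ for the subspace where $\infty\mapsto p$.
A morphism $\phi$ from $\PP^1$ to a smooth variety $W$ is \emph{free} if $\phi^*T_W$ is globally generated.
We use the following standard deformation theory.

\begin{prop}[{\cite[II.1.2, II.1.7, II.3.5, II.3.10]{Kollar}}]\label{def}
Let $W$ be a smooth projective variety.
\begin{enumerate}[(1)]
\item Every component of $\Hom(\PP^1,W)$ through $\phi$ has dimension at least $-K_W\cdot\phi_*\PP^1+\dim W$.
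If $\phi$ is free, then equality holds and the evaluation at $\infty$ is a smooth morphism at $\phi$.
\item In a family of morphisms $\PP^1\to W$ over a base of finite type, the images of the non-free members lie in a proper closed subset of $W$.
\item Every component of $\Mbar_{0,0}(W,\beta)$ has dimension at least $-K_W\cdot\beta+\dim W-3$.
\end{enumerate}
\end{prop}
Here (3) is \cite[II.1.7]{Kollar} applied over a versal deformation of the domain curve.

Let $P$ be the ambient variety of $X$ in the classification, that is, a weighted projective space in cases (1)--(4) and $\Gr(2,5)$ in case (5).
Let $w_i$ be the weights of the homogeneous coordinates, and write $\lambda*v=(\lambda^{w_i}v_i)_i$.
A hat denotes the affine cone.
The equations in cases (1) and (2) show that $\mathbb{G}_m$ acts freely on $\hat X\setminus\{0\}$.
Thus in all cases $\hat X\setminus\{0\}\to X$ is the $\mathbb{G}_m$-bundle associated with $\OO_X(-H)$; in particular $\hat X\setminus\{0\}$ is smooth.

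The next lemma implies that every subvariety $Y\subsetneq X$ has $a$-invariant $a(Y,H)\le n-1$ in the sense of \cite{LT}.
In \cite{Okamura} this inequality is reduced to results on threefolds; we argue directly.

\begin{lem}\label{adjoint}
Let $Y\subsetneq X$ be an irreducible subvariety of dimension $m\ge1$, let $\pi\colon\tilde Y\to Y$ be a resolution, and put $L=\pi^*H$.
Then $H^0(\tilde Y,K_{\tilde Y}+jL)\ne0$ for some $1\le j\le n-1$.
\end{lem}
\begin{proof}
By Riemann--Roch,
\[
\chi(j):=\chi(\tilde Y,K_{\tilde Y}+jL)=\frac{L^m}{m!}\,j^m+\frac{K_{\tilde Y}\cdot L^{m-1}}{2(m-1)!}\,j^{m-1}+\cdots.
\]
Since $L$ is nef and big, Kawamata--Viehweg vanishing \cite[Theorem 4.3.1]{Laz} gives $\chi(j)=h^0(K_{\tilde Y}+jL)$ for $j\ge1$.
If the lemma fails, then $\chi$ has the roots $1,\dots,n-1$.
Hence $m=n-1$ and $\chi(j)=L^m\binom{j-1}{m}$, which gives
\begin{equation}\label{numerics}
K_{\tilde Y}\cdot L^{m-1}=-nL^m,\qquad h^0(K_{\tilde Y}+nL)=L^m.
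\end{equation}
By the first equality, every member of $|K_{\tilde Y}+nL|$ has degree $0$ against $L^{m-1}$, and so is $\pi$-exceptional.
This linear system therefore contains no pencil, and the second equality gives $Y\cdot H^{n-1}=L^m=1$.
As $\mathrm{Pic}(X)=\mathbb{Z}H$, we get $H^n=1$ and $Y\in|H|$.

Let $G$ be the sextic defining $X$, and choose coordinates so that $Y$ is the divisor $x_1=0$.
At a singular point of $Y$, all partial derivatives of $G$ other than $\partial G/\partial x_1$ vanish, so this one does not.
Since $H$ is ample, a closed set on which a section of $5H$ has no zero is finite.
Thus $Y$ is smooth in codimension $1$, and adjunction gives
\[
K_{\tilde Y}\cdot L^{m-1}=(K_X+Y)\cdot Y\cdot H^{n-2}=-(n-2).
\]
This contradicts \eqref{numerics}.
\end{proof}

\begin{cor}\label{subvar}
For every closed subset $Y\subsetneq X$ and every $d\ge0$,
\[
\dim\Hom_d(Y)\le(n-1)d+n-1.
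\]
\end{cor}
\begin{proof}
The case $d=0$ is clear.
For $d\ge1$, let $M$ be a smooth dense open subset of a reduced irreducible component of $\Hom_d(Y)$.
We may replace $Y$ by the closure of the image of $\PP^1\times M$.
The rational map $\PP^1\times M\dashrightarrow\tilde Y$ is defined outside codimension $2$, so it is a dominant morphism after shrinking $M$.
A general member $\phi\colon\PP^1\to\tilde Y$ of this family is free by Proposition \ref{def}(2), and its image does not lie in a fixed member of the linear system $|K_{\tilde Y}+jL|$ of Lemma \ref{adjoint}.
Hence
\[
\dim M\le-K_{\tilde Y}\cdot\phi_*\PP^1+\dim Y\le jd+n-1\le (n-1)d+n-1.\qedhere
\]
\end{proof}

\section{Rational curves through a fixed point}
Fix $d\ge1$.
By Proposition \ref{def}(2), there is a closed subset $B\subsetneq X$ containing the image of every non-free morphism $\PP^1\to X$ of degree at most $d$.
The goal of this section is the following theorem.

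\begin{thm}\label{point}
Let $p\in X$.
\begin{enumerate}[(1)]
\item If $p\notin B$, then $\Hom_d(X,p)$ is nonempty and irreducible of dimension $(n-1)d$.
\item If $p\in B$, then $\dim\Hom_d(X,p)\le(n-1)d+1$.
\end{enumerate}
\end{thm}

The same $B$ serves for all smaller degrees, so the theorem applies to them as well.
Its dimension bounds also hold trivially in degree $0$.
We begin with a definition and two lemmas.

\begin{dfn}
Let $Y$ be $P$ or a closed subset of $X$.
A \emph{quasimap} of degree $d$ to $Y$ is a tuple $f=(f_i(s,t))_i$ of binary forms of degrees $w_id$ such that $f(\A^2)\subset\hat Y$.
The zero tuple is allowed.
Quasimaps form a closed subset $Q_d(Y)$ of an affine space.
We write $Q_d(Y,v)$ for the fiber over $v$ of the evaluation map
\[
Q_d(Y)\to\hat Y,\qquad f\mapsto f(0,1).
\]
A superscript $\circ$ denotes the open subset of quasimaps with no zero on $\A^2\setminus\{0\}$.
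\end{dfn}

Let $Y$ be a closed subset of $X$, or $\Gr(2,5)$.
An element of $Q_d^\circ(Y)$ is the same as a morphism $\phi\colon\PP^1\to Y$ together with an isomorphism $\phi^*\OO(1)\cong\OO_{\PP^1}(d)$.
Such an isomorphism is unique up to a scalar, and it is determined by its restriction to $\infty$.
The same holds in families, so for $v\in\hat Y\setminus\{0\}$ lying over $p\in Y$ we have
\begin{equation}\label{open}
Q_d^\circ(Y,v)\cong\Hom_d(Y,p).
\end{equation}

\begin{lem}\label{factor}
Let $Y\subset X$ be a nonempty closed subset, and let $v\in\hat Y\setminus\{0\}$ lie over $p$. Then:
\begin{enumerate}[(a)]
\item $\dim Q_d(Y)\le\max_{0\le e\le d}\{\dim\Hom_e(Y)+d-e+1\}$, and this holds also for $d=0$;
\item $\dim\bigl(Q_d(Y,v)\setminus Q^\circ_d(Y,v)\bigr)\le\max_{0\le e<d}\{\dim\Hom_e(Y,p)+d-e\}$;
\item $Q_d(Y,0)=s*Q_{d-1}(Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
A nonzero $f\in Q_d(Y)$ defines a rational map $\PP^1\dashrightarrow Y$, which extends to a morphism of some degree $e$.
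Lift this morphism to $h\in Q_e^\circ(Y)$.
Since $\hat X\setminus\{0\}\to X$ is a $\mathbb{G}_m$-bundle, we have
\[
f=g*h
\]
for a rational function $g(s,t)$ which is homogeneous of degree $d-e$.
The products $g^{w_i}h_i$ are regular and the $h_i$ have no common zero on $\A^2\setminus\{0\}$, so $g$ has no pole.
Thus $e\le d$ and $g$ is a binary form.

The quasimap $f$ is determined by the morphism together with $d-e+1$ further parameters, the coefficients of $g$, since rescaling $h$ can be absorbed into $g$.
This gives (a).
If $f(0,1)=v$, we can rescale so that $g(0,1)=1$ and $h(0,1)=v$, and (b) follows from \eqref{open}.
Finally, $f(0,1)=0$ if and only if $s$ divides $g$, which gives (c).
\end{proof}

Put $r=\sum_i w_i$ in cases (1)--(4) of the classification, and $r=5$ in case (5).
The cone $\hat X$ is cut out of $\hat P$ by homogeneous polynomials $G_j$ of degrees $\delta_j$, and in each case
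\begin{equation}\label{index}
r-\sum_j\delta_j=n-1.
\end{equation}

\begin{lem}\label{ambient}
For $v\in\hat P\setminus\{0\}$, the space $Q_d(P,v)$ is irreducible of dimension $rd$.
\end{lem}
\begin{proof}
In cases (1)--(4) it is an affine space of that dimension.

Let $P=\Gr(2,V)$ with $\dim V=5$.
Setting $s=1$, we view $Q_d(P,v)$ as the set of polynomials $f(t)$ of degree $d$, with leading coefficient $v$, taking values in the cone $\hat P\subset\bigwedge^2V$ of decomposable vectors.
Consider the irreducible variety
\[
\mathcal N=\{u\otimes\xi\in V\otimes V^*\mid \xi(u)=0\}\subset\mathrm{End}(V),
\]
and let $N\in\mathcal N$ act on $\bigwedge^2V$ as a derivation.
Since $N$ has square zero and rank at most $1$ on $V$, it has square zero on $\bigwedge^2V$.
For the same reason, for $\mu\in k$ the operator $1+\mu N$ on $\bigwedge^2V$ is induced by the automorphism $1+\mu N$ of $V$, so it preserves $\hat P$.
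We obtain a morphism
\[
\A^1\times\mathcal N\times Q_{d-1}(P,v)\to Q_d(P,v),\qquad(t_0,N,h)\mapsto(t-t_0+N)h.
\]
As $Q_0(P,v)$ is a point, irreducibility follows by induction once we show that this morphism is surjective.

Given $f\in Q_d(P,v)$, it suffices to find $t_0$ and $N$ with
\[
Nf(t_0)=0,\qquad Nf'(t_0)=f(t_0).
\]
Indeed, $h=(t-t_0)^{-2}(t-t_0-N)f$ is then a polynomial, it lies in $Q_{d-1}(P,v)$, and $(t-t_0+N)h=f$.
If $f$ has a zero $t_0$, take $N=0$.
Otherwise $f$ defines a nonconstant morphism to $P$, which is an immersion at a general $t_0$.
Near $t_0$ we can then write $f=u_1(t)\wedge u_2(t)$ with $u_1'(t_0)\notin\langle u_1(t_0),u_2(t_0)\rangle$.
Choose $\xi\in V^*$ which kills $u_1(t_0)$ and $u_2(t_0)$ and has $\xi(u_1'(t_0))=1$.
Then $N=u_1(t_0)\otimes\xi$ satisfies both conditions.

Finally, the open subset $Q^\circ_d(P,v)\cong\Hom_d(P,p)$ contains the multiple covers of a line through $p$.
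It has dimension $5d$ by Proposition \ref{def}(1), because $T_P$ is globally generated and $-K_P=\OO_P(5)$.
\end{proof}

\begin{rem}
The Grassmannian case can also be deduced from Str{\o}mme's work on Quot schemes \cite{Stromme}.
The proof above imitates the classical factorization of rational loops into simple factors, as in \cite{Uhlenbeck}.
\end{rem}

\subsection{Proof of Theorem \ref{point}(1)}
By a \emph{cone} we mean a closed subset of an affine space defined by polynomials that are homogeneous for some choice of positive weights on the coordinates.
We use Grothendieck's connectedness theorem in the following form.

\begin{thm}[{\cite[XIII, Th\'eor\`eme 2.1]{SGA2}}; see also \cite{Varbaro}]\label{conn}
Let $Z$ be an irreducible cone of dimension $m$, and let $Q\subset Z$ be the zero set of $c$ homogeneous polynomials of positive degree.
If $Q$ is the union of two proper subcones $Q'$ and $Q''$, then $\dim(Q'\cap Q'')\ge m-c-1$.
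\end{thm}

The theorem is usually stated for the spectrum of a complete local domain.
The form above follows by completing at the vertex: the completion of a positively graded domain $\bigoplus R_i$ is the domain $\prod R_i$, and completion preserves the dimensions of subcones and the strict inclusions between them.

\begin{proof}[Proof of Theorem \ref{point}(1)]
Choose $v\in\hat X\setminus\{0\}$ over $p$, and put
\[
Z=Q_d(P,v),\qquad Q=Q_d(X,v),\qquad Q^\circ=Q^\circ_d(X,v).
\]
The coordinates on $Z$ are the coefficients of $s^lt^{w_id-l}$ in $f_i$ for $l\ge1$.
Give such a coefficient weight $l$; this grading corresponds to the action $f(s,t)\mapsto f(\lambda s,t)$.
By Lemma \ref{ambient}, $Z$ is an irreducible cone of dimension $rd$.

For $f\in Z$, the binary form $G_j(f)$ has degree $\delta_jd$, and its coefficient of $t^{\delta_jd}$ is $G_j(v)=0$.
Its other $\delta_jd$ coefficients are homogeneous of positive degree.
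Hence $Q$ is cut out of $Z$ by $c=d\sum_j\delta_j$ such equations, and $rd-c=(n-1)d$ by \eqref{index}.
In particular, $Q$ contains the vertex and $\dim Q\ge(n-1)d$.

Since $p\notin B$, every morphism of degree $e\le d$ through $p$ is free.
By Proposition \ref{def}(1), $\Hom_e(X,p)$ is therefore smooth, and of dimension $(n-1)e$ at each of its points.
Thus $Q^\circ$ is smooth by \eqref{open}, and Lemma \ref{factor}(b) gives
\begin{equation}\label{codim}
\dim(Q\setminus Q^\circ)\le(n-1)(d-1)+1\le(n-1)d-2,
\end{equation}
because $n\ge4$.
It follows that $Q^\circ\neq\emptyset$.

Suppose that $Q$ is reducible.
Let $Q'$ be one of its components, and let $Q''$ be the union of the others.
Both are cones, and $Q'\cap Q''$ does not meet the smooth open set $Q^\circ$.
But Theorem \ref{conn} gives $\dim(Q'\cap Q'')\ge(n-1)d-1$, contradicting \eqref{codim}.
Hence $Q$ is irreducible, and so is $Q^\circ\cong\Hom_d(X,p)$.
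\end{proof}

\subsection{Proof of Theorem \ref{point}(2)}
We let the base point tend to the vertex of $\hat B$.

\begin{proof}[Proof of Theorem \ref{point}(2)]
The free morphisms in $\Hom_d(X,p)$ form a set of dimension at most $(n-1)d$, and the others lie in $\Hom_d(B,p)$.
By \eqref{open}, it is enough to bound $\dim Q_d(B,v)$ for $v\ne 0$ lying over $p$.

Consider the local fiber dimension of the evaluation map $Q_d(B)\to\hat B$.
It is an upper semicontinuous function on $Q_d(B)$.
It is invariant under $f\mapsto\lambda*f$ for $\lambda\in\mathbb{G}_m$, and every orbit of this action has $f=0$ in its closure.
Hence no fiber has larger dimension than the fiber over $0$.
Using Lemma \ref{factor}(c), then Lemma \ref{factor}(a) and Corollary \ref{subvar}, we obtain
\begin{align*}
\dim Q_d(B,v)&\le\dim Q_d(B,0)=\dim Q_{d-1}(B)\\
&\le\max_{0\le e\le d-1}\{(n-1)e+n-1+d-e\}=(n-1)d+1.\qedhere
\end{align*}
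\end{proof}

\begin{rem}
The inequality \eqref{codim} is where $n\ge4$ is essential.
For $n=3$ the quasimaps with a zero form a divisor, and Theorem \ref{main} fails because the multiple covers of lines form an extra component \cite{LT}.
\end{rem}

\section{Stable maps of arbitrary degree}
We keep $d$ and $B$ as in Section 3.
Put $\varepsilon(p)=1$ for $p\in B$ and $\varepsilon(p)=0$ for $p\notin B$.
First we extend the bounds of Theorem \ref{point} to stable maps.

\begin{prop}\label{stable}
For $1\le e\le d$, the fibers of the evaluation map $\ev_e\colon\Mbar_{0,1}(X,e)\to X$ satisfy
\[
\dim\ev_e^{-1}(p)\le(n-1)e-2+\varepsilon(p).
\]
\end{prop}
\begin{proof}
We use induction on $e$.
Take a stable map in $\ev_e^{-1}(p)$ with domain $C$.
Let $C_0$ be the irreducible component carrying the marked point, and let $C_1,\dots,C_m$ be the connected components of the closure of $C\setminus C_0$, each marked at the point where it meets $C_0$.
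Let $e_i$ be the degree of $C_i$.
By stability, $e_i\ge1$ for $i\ge1$, and $m\ge2$ if $e_0=0$.
Hence $e_i<e$ for $i\ge1$.
There are finitely many possibilities for $(e_0,\dots,e_m)$, and we fix one.

The map on $C_0$ with its $m$ nodes is given by a point of $\Hom_{e_0}(X,p)\times(\A^1)^m$, up to the $2$-dimensional group $\mathrm{Aut}(\PP^1,\infty)$, which acts with finite stabilizers on stable data.
By Theorem \ref{point}, it depends on at most $(n-1)e_0+\varepsilon(p)+m-2$ parameters.
Once it is chosen, the stable map on $C_i$ lies in a fixed fiber of $\ev_{e_i}$, which has dimension at most $(n-1)e_i-1$ by induction.
The total is at most $(n-1)e-2+\varepsilon(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $1\le e\le d$.
We first show that $\Hom_e(X)$ is irreducible.
Each of its components has dimension at least $(n-1)e+n$ by Proposition \ref{def}(1), so by Corollary \ref{subvar} it contains a morphism whose image is not in $B$.
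Components are invariant under $\mathrm{PGL}_2$, so the open set
\[
U=\{\phi\in\Hom_e(X)\mid\phi(\infty)\notin B\}
\]
is dense.
The evaluation $U\to X\setminus B$ is smooth, and by Theorem \ref{point}(1) it is surjective with irreducible fibers of dimension $(n-1)e$.
Hence $U$ and $\Hom_e(X)$ are irreducible of dimension $(n-1)e+n$.

Consequently, the spaces $M_{0,0}(X,e)$ and $M_{0,1}(X,e)$ of stable maps with irreducible domain are irreducible, of dimensions $(n-1)e+n-3$ and $(n-1)e+n-2$, and the second dominates $X$.
It remains to show that $M_{0,0}(X,d)$ is dense in $\Mbar_{0,0}(X,d)$.

A reducible domain has at least two end components, and by stability they have positive degree.
Splitting one of them off, we see that the complement of $M_{0,0}(X,d)$ is covered by the images of the spaces
\[
M_{0,1}(X,e)\times_X\Mbar_{0,1}(X,d-e),\qquad 0<e<d.
\]
By Proposition \ref{stable}, the part of this space lying over $X\setminus B$ has dimension at most
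\[
\bigl((n-1)e+n-2\bigr)+\bigl((n-1)(d-e)-2\bigr)=(n-1)d+n-4.
\]
The preimage of $B$ is a proper closed subset of the irreducible space $M_{0,1}(X,e)$, so the part lying over $B$ has dimension at most
\[
\bigl((n-1)e+n-3\bigr)+\bigl((n-1)(d-e)-1\bigr)=(n-1)d+n-4.
\]
On the other hand, every component of $\Mbar_{0,0}(X,d)$ has dimension at least $(n-1)d+n-3$ by Proposition \ref{def}(3).
So every component meets $M_{0,0}(X,d)$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} R.~Beheshti and N.~Mohan Kumar, \emph{Spaces of rational curves on complete intersections}, Compos. Math. \textbf{149} (2013), 1041--1060.

\bibitem{BLRT} R.~Beheshti, B.~Lehmann, E.~Riedl and S.~Tanimoto, \emph{Moduli spaces of rational curves on Fano threefolds}, Adv. Math. \textbf{408} (2022), Paper No. 108557.

\bibitem{BV} T.~Browning and P.~Vishe, \emph{Rational curves on smooth hypersurfaces of low degree}, Algebra Number Theory \textbf{11} (2017), 1657--1675.

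\bibitem{Chowdhury} P.~Chowdhury, \emph{On the irreducibility of the spaces of genus-0 stable maps and quasimaps to complete intersections in projective space}, Ph.D. thesis, Stony Brook University, 2021.

\bibitem{CS} I.~Coskun and J.~Starr, \emph{Rational curves on smooth cubic hypersurfaces}, Int. Math. Res. Not. IMRN (2009), no.~24, 4626--4641.

\bibitem{FM} M.~Finkelberg and I.~Mirkovi\'c, \emph{Semi-infinite flags. I. Case of global curve $\PP^1$}, Amer. Math. Soc. Transl. Ser. 2, vol.~194, 1999, 81--112.

\bibitem{Fujita89} T.~Fujita, \emph{Remarks on quasi-polarized varieties}, Nagoya Math. J. \textbf{115} (1989), 105--123.

\bibitem{Fujita90} T.~Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser., vol.~155, Cambridge Univ. Press, 1990.

\bibitem{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math., vol.~62, Part 2, 1997, 45--96.

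\bibitem{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968; arXiv:math/0511279.

\bibitem{HRS} J.~Harris, M.~Roth and J.~Starr, \emph{Rational curves on hypersurfaces of low degree}, J. Reine Angew. Math. \textbf{571} (2004), 73--106.

\bibitem{IP} V.~A. Iskovskikh and Yu.~G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci., vol.~47, Springer, 1999.

\bibitem{JO} E.~Jovinelly and F.~Okamura, \emph{Rational curves on coindex 3 Fano varieties}, arXiv:2409.00834.

\bibitem{KP} B.~Kim and R.~Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 187--201.

\bibitem{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3), vol.~32, Springer, 1996.

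\bibitem{Krishna} A.~Krishna, \emph{Pointed evaluation fibers of rational curves on del Pezzo manifolds}, arXiv:2606.30605.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry. I}, Ergeb. Math. Grenzgeb. (3), vol.~48, Springer, 2004.

\bibitem{LT} B.~Lehmann and S.~Tanimoto, \emph{Geometric Manin's conjecture and rational curves}, Compos. Math. \textbf{155} (2019), 833--862.

\bibitem{Mori} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. (2) \textbf{110} (1979), 593--606.

\bibitem{Okamura} F.~Okamura, \emph{The irreducibility of the spaces of rational curves on del Pezzo manifolds}, arXiv:2210.08924.

\bibitem{RY} E.~Riedl and D.~Yang, \emph{Kontsevich spaces of rational curves on Fano hypersurfaces}, J. Reine Angew. Math. \textbf{748} (2019), 207--225.

\bibitem{Stromme} S.~A. Str{\o}mme, \emph{On parametrized rational curves in Grassmann varieties}, Space curves (Rocca di Papa, 1985), Lecture Notes in Math., vol.~1266, Springer, 1987, 251--272.

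\bibitem{Thomsen} J.~F. Thomsen, \emph{Irreducibility of $\Mbar_{0,n}(G/P,\beta)$}, Internat. J. Math. \textbf{9} (1998), 367--376.

\bibitem{Uhlenbeck} K.~Uhlenbeck, \emph{Harmonic maps into Lie groups (classical solutions of the chiral model)}, J. Differential Geom. \textbf{30} (1989), 1--50.

\bibitem{Varbaro} M.~Varbaro, \emph{Gr\"obner deformations, connectedness and cohomological dimension}, J. Algebra \textbf{322} (2009), 2492--2507.

\end{thebibliography}
\end{document}
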